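\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem,fullpage,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{introremark}{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\tv}{\tilde v}
\newcommand{\tw}{\tilde w}
\newcommand{\hx}{\hat x}
\newcommand{\case}[1]{\smallskip\noindent\textbf{Case:} \textit{#1}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} \textit{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\phi}{\varphi}
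\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{On extensions for special biserial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a basis of the extension space between any two indecomposable modules over a special biserial algebra over an arbitrary field, and we determine the middle term of every element of this basis.
\end{abstract}

\maketitle

\section*{Introduction}

Special biserial algebras \cite{SW} form one of the best understood classes of tame algebras. They appear in the work of Gelfand and Ponomarev on the Lorentz group \cite{GP}, and they include Brauer graph algebras, gentle algebras and all string algebras. Apart from finitely many projective-injective modules, their indecomposable modules are string and band modules \cite{WW,BR}. The same combinatorics describes the almost split sequences \cite{BR} and the homomorphisms \cite{CB,Krause}.

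Less is known about extensions. For gentle algebras, Schr\"oer \cite{Schroer} constructed the extensions now called arrow and overlap extensions. \c{C}anak\c{c}\i, Pauksztello and Schroll \cite{CPS} proved that, over an algebraically closed field, these give a basis of the extension spaces between string and quasi-simple band modules, with one almost split sequence added for the self-extensions of a band module. They also computed the middle terms. The case of string modules was obtained independently in \cite{BDMTY}. The proof in \cite{CPS} goes through the derived category and uses the description of its morphisms and mapping cones in \cite{ALP,Cones,Addendum}. Still for gentle algebras, dimensions of morphism spaces involving bands of greater quasi-length are treated in \cite[\S5]{ALP}, and higher extensions and geometric models in \cite{BS,Chang}.

Beyond the gentle case, Schr\"oer and Zimmermann \cite{SZ} study stable homomorphisms between string modules, and Su\'arez-\'Alvarez \cite{SA} shows that middle terms have at most two summands over a representation-finite string algebra. Irungu \cite{Irungu} expresses the dimensions of higher extension spaces over a string algebra through those of first extension spaces. Any one such dimension can be computed from a projective presentation and \cite{CB,Krause}. However, we know of no general description of a basis and its middle terms outside the gentle class.

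In this paper we remove the three restrictions in \cite{CPS}: the algebra is any special biserial algebra, the field is arbitrary, and the modules are arbitrary indecomposables. The new feature comes from the commutativity relations. An arrow or overlap extension may produce one side of such a relation, and then a second one is needed to produce the other side. In this way arrow and overlap extensions become linked into chains, which we call \emph{ladders}. The number of links is the \emph{length} of the ladder, and a ladder is \emph{open} or \emph{closed} according to whether it has ends.

We now state the results; the definitions are in Sections~\ref{sec:background} and~\ref{sec:ladders}. Let $\kk$ be a field, $\Lambda=\kk Q/I$ a special biserial algebra and $R=\kk[T,T^{-1}]$. Since projective-injective modules have no extensions, it is enough to consider string and band modules
\[
M=M(v,V),\qquad N=M(w,W),\qquad d=\dim V,\quad d'=\dim W.
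\]
If $v$ is a string then $V=\kk$. If $v$ is a band then $V$ is an indecomposable $R$-module on which $T$ acts by $A_V$, and $V^\epsilon$ is the $R$-module on which $T$ acts by $\epsilon A_V$. The same applies to $w$. A ladder of length $n$ determines projective-injective modules $U_1,\dots,U_n$ and nonzero scalars $\epsilon_1,\dots,\epsilon_n$.

\begin{introtheorem}\label{thm:basis}
The space $\Ext^1_\Lambda(M,N)$ is the direct sum of
\begin{enumerate}[label=(\alph*)]
\item one copy of $\Hom_\kk(V,W)$ for each open ladder between $v$ and $w$;
\item $\Hom_R(V^{\epsilon_n},W)$, if there is a closed ladder between $v$ and $w$, of length $n$, say (there is at most one);
\item $\Ext^1_R(V,W)$, if $v$ and $w$ are the same band.
\end{enumerate}
\end{introtheorem}

Over a string algebra all ladders have length zero. Thus \cite[Theorem~A]{CPS} holds for every string algebra, provided one keeps only those arrow and overlap extensions whose middle words are strings.

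Given a ladder, we write $\xi_h$ for the extension corresponding to a map $h\colon V\to W$; it is given by an explicit cocycle. We call $h$ \emph{cyclic} if $h=y\otimes\phi$, where $y$ generates $W$ and $\phi$ generates the dual module $V^*$. The cyclic maps $A_W^ky\otimes\phi A_V^l$, with $0\le k<d'$ and $0\le l<d$, form a basis of $\Hom_\kk(V,W)$. The next three theorems therefore describe all middle terms for a basis of $\Ext^1_\Lambda(M,N)$.

\begin{introtheorem}\label{thm:zero}
Consider a ladder of length zero, and let $E$ be the middle term of $\xi_h$ with $h$ cyclic.
\begin{enumerate}[label=(\alph*)]
\item If the ladder is an arrow $a$, then $E\cong M(vaw)$.
\end{enumerate}
Otherwise it is a crossing $\tv=v_Lmv_R$, $\tw=w_Lmw_R$. Rotate any band so that it starts where $m$ starts.
\begin{enumerate}[label=(\alph*),resume]
\item If $v$ and $w$ are strings, then $E\cong M(v_Lmw_R)\oplus M(w_Lmv_R)$.
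\item If only $w$ is a band, then $E\cong M(v_Lw^{d'}mv_R)$. If only $v$ is, then $E\cong M(w_Lv^dmw_R)$.
\item If both are bands, then $E\cong B\bigl(v^dw^{d'},(-1)^{d+d'+1}\det A_V\det A_W\bigr)$.
\end{enumerate}
\end{introtheorem}

Let $\rho$ be the number of peaks of $v^d$ if $v$ is a band, and $\rho=\infty$ if $v$ is a string. Define $\sigma$ from $w^{d'}$ in the same way. The vertices $P_s$ and $P_s'$ below mark the places where the ladder joins $v$ to $w$.

\begin{introtheorem}\label{thm:open}
Consider an open ladder of length $n\ge1$, let $h$ be cyclic and put $n'=\min(n,\rho,\sigma)$. The middle term of $\xi_h$ is $U_1\oplus\dots\oplus U_{n'}\oplus X$, where $X$ is the module of the following word $u$.
\begin{enumerate}[label=(\alph*)]
\item If $n<\min(\rho,\sigma)$, then $u$ is the outer word of Definition~\ref{def:outer}, obtained by removing the ladder from $v^d$ and $w^{d'}$ and joining what remains.
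\item If $\sigma\le\min(n,\rho)$, then $u$ is $v^d$ with the subword between $P_0$ and $P_\sigma$ deleted.
\item If $\rho\le\min(n,\sigma)$, then $u$ is $w^{d'}$ with the subword between $P'_0$ and $P'_\rho$ deleted.
\end{enumerate}
If $v$ and $w$ are strings, then $X$ is a sum of at most two string modules. If exactly one is a band, then $X$ is a string module. If both are bands, and $u$ is read forwards along $v$ and backwards along $w$, then
\[
X=B\bigl(u,(-1)^{d+d'+1}\epsilon_{n'}\det A_V/\det A_W\bigr).
\]
\end{introtheorem}

\begin{introtheorem}\label{thm:closed}
For a closed ladder of length $n$ and any $h\in\Hom_R(V^{\epsilon_n},W)$, the middle term of $\xi_h$ is
\[
(U_1\oplus\dots\oplus U_n)^{\rank h}\oplus M(v,\ker h)\oplus M(w,\coker h).
\]
If $v=w$ is a band, the extension corresponding to $0\to W\to Z\to V\to0$ has middle term $M(v,Z)$.
\end{introtheorem}

\begin{introremark}
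The cyclic words in Theorems~\ref{thm:zero} and~\ref{thm:open} can be proper powers, as was observed for gentle algebras in \cite{Addendum}. In that case one uses $B(b^s,\mu)\cong M(b,R/(T^s-\mu))$ to finish the decomposition. The deletion of copies of a band in Theorem~\ref{thm:open} has a precedent in the mapping cones of \cite{Addendum}. As in \cite{CPS}, we decompose the middle terms of basis elements, and not those of arbitrary linear combinations of them.
\end{introremark}

We stay in the module category throughout. Section~\ref{sec:background} recalls the background and Section~\ref{sec:ladders} introduces ladders. In Section~\ref{sec:basis} we prove Theorem~\ref{thm:basis}. We split the standard space of cochains along the common subwords of $v$ and $w$, as is done for homomorphisms in \cite{CB,Krause}, and then impose the relations one type at a time. The middle terms are computed in Section~\ref{sec:middle}.

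\section{Background}\label{sec:background}

\subsection{Special biserial algebras}

Paths are read from left to right and modules are finite-dimensional right modules. A path lying in $I$ is a \emph{zero path}.

\begin{definition}
Let $Q$ be a finite quiver and $I$ an admissible ideal. Then $\Lambda=\kk Q/I$ is \emph{special biserial} if
\begin{enumerate}[label=(S\arabic*)]
\item at most two arrows start, and at most two end, at each vertex;
\item for each arrow $a$ there is at most one arrow $b$ with $ab\notin I$ and at most one arrow $c$ with $ca\notin I$.
\end{enumerate}
It is a \emph{string algebra} if, in addition, $I$ is generated by paths.
\end{definition}

We use the following facts from \cite{SW}; see also the proof of \cite[Proposition~1]{SA}. The ideal $I$ is spanned by zero paths and by elements $p-\lambda q$, where $\lambda\in\kk^*$ and $p,q$ are parallel nonzero paths with different first arrows and different last arrows. We call $\{p,q\}$ a \emph{diamond}, and $p$ and $q$ its \emph{sides}. Any path properly containing a side is zero. The indecomposable projective module $U$ at the start of a diamond is injective. It has a basis consisting of the proper prefixes of $p$ and $q$ together with $q$, which spans the socle.

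A path which is neither zero nor a side is a \emph{direct string}. By (S2), a direct string with the same last arrow as a side is a proper suffix of that side.

\subsection{String and band modules}

A \emph{word} is a quiver $u$ whose underlying graph is a line, possibly infinite, or a cycle, together with a morphism $u\to Q$ that labels its vertices and edges. We require that two edges with a common source, or a common target, have different labels. Words are drawn and concatenated from left to right, and $|u|$ is the number of edges. A \emph{peak} is a vertex which two edges leave, and a \emph{valley} is a vertex which two edges enter.

A finite line is a \emph{string}, and a cycle is a \emph{cyclic string}, if all its directed paths are labelled by direct strings. A \emph{band} is a cyclic string which is not a proper power. A band has no nontrivial automorphism, since a reflection would reverse an edge or exchange two edges with a common source or target. We write $\pi(u)$ for the number of peaks of a band $u$, which is also its number of valleys.

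A \emph{local system} $V$ on $u$ is a representation of $u$ by invertible maps. Pushing it forward to $Q$ gives a module $M(u,V)$. For a string we put $M(u)=M(u,\kk)$. On a cycle, a local system is an $R$-module, with $T$ acting by the monodromy $A_V$ from left to right, and we put $B(u,\mu)=M(u,R/(T-\mu))$. The indecomposable $\Lambda$-modules are the modules $M(u)$ with $u$ a string, the modules $M(u,V)$ with $u$ a band and $V$ indecomposable, and the modules $U$ of the diamonds \cite{WW,BR}; see \cite{CB2} for arbitrary fields.

For a cyclic string $u$ let $\tilde u={}^\infty u^\infty$, and for a string let $\tilde u=u$. We number the vertices of $\tilde u$ consecutively and trivialise $V$ along $\tilde u$. Each $x\in V$ then gives vectors $x_t\in M(u,V)$, one for each vertex $t$ of $\tilde u$. In the cyclic case $x_{t+|u|}=(A_Vx)_t$. If $x$ generates $V$, any $|u|\dim V$ consecutive vectors $x_t$ form a basis of $M(u,V)$. Note that if $V$ is indecomposable, then both $V$ and $V^*$ are cyclic $R$-modules.

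We need a weak form of the theorem of Fine and Wilf \cite{FW}.

\begin{lemma}\label{lem:FW}
Let $b$ and $c$ be bands. A finite maximal common subword of $\tilde b$ and $\tilde c$ has length less than $|b|+|c|$.
\end{lemma}

\begin{proof}
Rotate $b$ and $c$ to start where the subword does. If its length were at least $|b|+|c|$, it would begin with both $bc$ and $cb$. Then $bc=cb$, so $\tilde b=\tilde c$.
\end{proof}

\subsection{Homomorphisms}

Suppose a finite common subword of $\tilde u$ and $\tilde u'$ is such that the adjacent edges of $\tilde u$ point away from it and those of $\tilde u'$ point towards it. Then any linear map $V\to V'$ gives a \emph{graph map} $M(u,V)\to M(u',V')$ \cite{CB,Krause}. It applies the linear map along the subword, summed over all translates if $u$ is cyclic.

Let $E$ be a $\Lambda$-module and let $u$ be a line without zero paths of length two. A \emph{solution along $u$} is a family of vectors $\alpha_t\in E$, each supported at the label of $t$, such that $\alpha_ta=\alpha_{t'}$ for every edge $t\to t'$ labelled $a$. If $t$ is not an end of $u$, then (S1) and (S2) show that $\alpha_t$ is killed by every arrow that does not label an edge leaving $t$. Hence a solution along a finite line defines a map $M(u)\to E$ as soon as the same holds at the ends. If $u$ is a cycle, a solution along $\tilde u$ with $\alpha_{t+|u|}=\mu\alpha_t$ defines a map $B(u,\mu)\to E$.

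\section{Ladders}\label{sec:ladders}

From now on $M=M(v,V)$ and $N=M(w,W)$ are as in the introduction. We put $K=d|v|$ if $v$ is a band and $L=d'|w|$ if $w$ is a band.

\subsection{Nodes and descents}

An \emph{overlap} is a connected component of the fibre product $v\times_Qw$. Thus its vertices, and its edges, are pairs with equal labels. An overlap which is a cycle occurs only if $v$ and $w$ are the same band, and then there is exactly one. Every other overlap is a finite line $m$. After orienting $v$ and $w$ suitably, it lifts to a maximal common subword of $\tv$ and $\tw$.

The following adapts \cite[Definition~3.1]{CPS}.

\begin{definition}\label{def:node}
A \emph{node} is one of the following.
\begin{enumerate}
\item An \emph{arrow node} is a triple $(i,a,j)$, where $i$ is an end of $v$ and $j$ is an end of $w$, such that joining $i$ to $j$ by an edge labelled $a$ gives a word $vaw$ without zero paths of length two. This word is its \emph{resolution}.
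\item A \emph{crossing} is an overlap $m$ admitting decompositions $\tv=v_Lmv_R$ and $\tw=w_Lmw_R$ such that
\begin{enumerate}[label=(\roman*)]
\item the edges of $v_L$ and $v_R$ adjacent to $m$ point towards $m$, and those of $w_L$ and $w_R$ point away from it;
\item $v_L$ and $w_L$ are not both trivial, and neither are $v_R$ and $w_R$;
\item the words $v_Lmw_R$ and $w_Lmv_R$ contain no zero path of length two.
\end{enumerate}
These two words are its \emph{resolutions}.
\end{enumerate}
\end{definition}

A directed path in a resolution is a \emph{bridge} if it starts in $\tv$ and ends in $\tw$, in both cases outside $m$. We record it as $(i,r,j)$, where $r$ is its label and $i\in v$ and $j\in w$ are its endpoints. A resolution contains at most one maximal bridge, which we call a \emph{descent} of the node. A node has two descents only if it is a crossing whose overlap is a single vertex, and this vertex is a valley of $v$ and a peak of $w$.

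\begin{definition}\label{def:ladder}
A \emph{rung} is a pair of descents $(i,p,j)$ and $(i,q,j)$ such that $\{p,q\}$ is a diamond. Form the graph whose vertices are the nodes and whose edges are the rungs. Each descent lies on at most one rung, so the components of this graph are paths and cycles. A component is a \emph{ladder} if every descent of each of its nodes either lies on a rung or is a direct string. It is \emph{open} if it is a path and \emph{closed} if it is a cycle. Its \emph{length} is its number of rungs.
\end{definition}

\subsection{The shape of a ladder}\label{sec:shape}

Let $\nu_0,\dots,\nu_n$ be the successive nodes of a ladder of length $n\ge1$, with $\nu_n=\nu_0$ if it is closed. The $s$th rung consists of a descent $(I_s,p_s,J_s)$ of $\nu_{s-1}$ and a descent $(I_s,q_s,J_s)$ of $\nu_s$. Let $U_s$ be the module of this diamond, write $p_s=\lambda_sq_s$ in $\Lambda$, and put
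\[
\epsilon_s=(-\lambda_1)\cdots(-\lambda_s),\qquad\epsilon_0=1.
\]

The two sides of a rung leave $I_s$ along different arrows and reach $J_s$ along different arrows. The two descents of a node use different edges of $v$ and different edges of $w$. Hence the ladder moves along $v$ and along $w$ without turning back. We lift it to $\tv$ and $\tw$ and orient both words so that it runs from left to right, as in Figure~\ref{fig:ladder}. Relative to $v$, this orientation of $w$ is opposite to the one in Definition~\ref{def:node}.

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth,xscale=1.5,yscale=.8]
\foreach \x in {0,2}{
\draw[->] (\x+1,1.3)--(\x+.12,.3);
\draw[->] (\x+1,1.3)--(\x+1.88,.3);
\draw[->,dashed] (\x+.12,-.3)--(\x+.96,-1.3);
\draw[->,dashed] (\x+1.88,-.3)--(\x+1.04,-1.3);}
\draw[->] (-.6,.85)--(-.12,.3);
\draw[->] (4.6,.85)--(4.12,.3);
\draw[->,dashed] (-.12,-.3)--(-.6,-.85);
\draw[->,dashed] (4.12,-.3)--(4.6,-.85);
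\node at (0,0) {$\nu_0$}; \node at (2,0) {$\nu_1$}; \node at (4,0) {$\nu_2$};
\node at (1,0) {$U_1$}; \node at (3,0) {$U_2$};
\node[above] at (1,1.3) {$I_1$}; \node[above] at (3,1.3) {$I_2$};
\node[below] at (1,-1.3) {$J_1$}; \node[below] at (3,-1.3) {$J_2$};
\node at (-.9,.9) {$\tv$}; \node at (-.9,-.9) {$\tw$};
\end{tikzpicture}
\caption{An open ladder of length two with trivial overlaps. Each arrow stands for a directed path.}\label{fig:ladder}
\end{figure}

If $\nu_s$ is a crossing, its overlap is a directed path. We denote its first vertex by $P_s$ and its last by $P'_s$, in both $\tv$ and $\tw$. These coincide for $0<s<n$.

\begin{lemma}\label{lem:closed}
There is at most one closed ladder. If there is one, then $v$ and $w$ are bands and the ladder goes exactly once around each.
\end{lemma}

\begin{proof}
Following a closed ladder gives infinite walks in $v$ and $w$ which never turn back. So both words are bands, and the ladder meets every valley of $v$. Starting from a node, the word $\tw$ is obtained by completing the maximal directed paths of $\tv$ to sides, and conversely. Since bands have no nontrivial automorphisms, a valley of $v$ lies on at most one node of a closed ladder, and the same holds for a peak of $w$. Both claims follow.
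\end{proof}

\begin{definition}\label{def:outer}
Consider an open ladder with $1\le n<\min(\rho,\sigma)$.
\begin{itemize}
\item If $v$ is a band, let $v^\circ$ be the part of $\tv$ from $P_n$ to $P_0+K$. If $v$ is a string, let $v^\circ$ consist of the parts to the left of $P_0$ and to the right of $P_n$, these vertices included.
\item If $w$ is a band, let $w^\circ$ be the part of $\tw$ strictly between $P_n-L$ and $P_0$. If $w$ is a string, let $w^\circ$ consist of the parts strictly to the left of $P_0$ and strictly to the right of $P_n$.
\end{itemize}
On a side where the ladder ends in an arrow node, both parts are empty. Let $D_0$ be the edge of $\tw$ to the left of $P_0$, and $D_n$ the edge to the right of $P_n$, if these exist. The \emph{outer word} is obtained by using $D_0$ and $D_n$ to join the copies of $P_0$ and $P_n$ in $v^\circ$ to $w^\circ$.
\end{definition}

Both joining edges point into $w^\circ$, so a directed path in the outer word uses at most one of them. It therefore occurs in $\tv$, in $\tw$, or in the resolution of an end node which does not contain a rung. By Definition~\ref{def:ladder} it is a direct string. Thus the outer word is a cyclic string if $v$ and $w$ are both bands, a string if exactly one of them is, and a disjoint union of at most two strings otherwise.

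\section{A basis of the extension space}\label{sec:basis}

\subsection{Cochains}

A \emph{cochain} $\xi$ assigns to each arrow $a$ a linear map $\xi_a$ from the space of $M$ at the start of $a$ to the space of $N$ at the end of $a$. It defines a representation $E_\xi=N\oplus M$ of $Q$ by $(y,x)a=(ya+\xi_a(x),xa)$. For a path $r=a_1\cdots a_k$ put
\[
\xi(r)(x)=\sum_{t=1}^k\xi_{a_t}(xa_1\cdots a_{t-1})\,a_{t+1}\cdots a_k.
\]
Zero paths and sides annihilate $M$ and $N$. So $E_\xi$ is a $\Lambda$-module if and only if
\begin{equation}\label{eq:cocycle}
\xi(r)=0\ \text{ for each zero path }r,\qquad \xi(p)=\lambda\,\xi(q)\ \text{ for each diamond }p=\lambda q.
\end{equation}
Let $H$ be the space of cochains modulo the coboundaries $(\delta\psi)_a(x)=\psi(x)a-\psi(xa)$, where $\psi\colon M\to N$ is linear and preserves the vertices of $Q$. If $r$ is a zero path or a side, then $\xi(r)$ depends only on the class of $\xi$ in $H$. The space $\Ext^1_\Lambda(M,N)$ is the subspace of $H$ defined by \eqref{eq:cocycle}.

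A cochain has a component in $\Hom_\kk(V_i,W_j)$ for each triple $(i,a,j)$ in which $i\in v$ is labelled by the start of $a$ and $j\in w$ by its end. There may or may not be an edge $i\to i'$ in $v$ labelled $a$, and an edge $j'\to j$ in $w$ labelled $a$. Accordingly, the triple is
\begin{itemize}
\item an edge of an overlap, if both exist;
\item an \emph{entry} to an overlap at $(i',j)$, if only the first exists;
\item an \emph{exit} from an overlap at $(i,j')$, if only the second exists;
\item \emph{free}, if neither exists.
\end{itemize}
Entries and exits are called \emph{ports}.

The component of $\psi$ at $(i,j)$ affects only the edges and ports at $(i,j)$. Hence $H$ is a direct sum, with one summand $\Hom_\kk(V,W)$ for each free triple and one summand $H_m$ for each overlap $m$.

If $m$ is the cycle, then $H_m$ is the cokernel of $\psi\mapsto A_W\psi-\psi A_V$, which is $\Ext^1_R(V,W)$.

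If $m$ is a line, we trivialise $V$ and $W$ along it. Each class then has a representative which vanishes on the edges of $m$. For such a representative, define the \emph{height} of an exit to be its component, and the height of an entry to be minus its component. The remaining coboundaries add a constant to all heights. So $H_m$ is the space of functions from the ports of $m$ to $\Hom_\kk(V,W)$, modulo constants.

\begin{lemma}\label{lem:path}
Let $r$ be a zero path or a side. The $(i,j)$-component of $\xi(r)$ vanishes unless $r$ follows $v$ from $i$, then passes through one of the following, and then follows $w$ to $j$:
\begin{enumerate}
\item a free triple, in which case the component is that of the triple;
\item an entry, a directed path in an overlap and an exit, in which case the component is the height of the exit minus the height of the entry.
\end{enumerate}
\end{lemma}

\begin{proof}
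Write $r=a_1\cdots a_k$. Let $\alpha$ be maximal such that $a_1\cdots a_\alpha$ lifts to $v$ starting at $i$, and let $\beta$ be minimal such that $a_{\beta+1}\cdots a_k$ lifts to $w$ ending at $j$. Then $\alpha<k$ and $\beta>0$, and the terms of $\xi(r)$ that contribute are those with $\beta\le t\le\alpha+1$. If $\beta=\alpha+1$, there is one such term and its triple is free. If $\beta\le\alpha$, the first triple is an entry, the last is an exit, and those between are edges of an overlap.
\end{proof}

\subsection{Relations of length two}

\begin{lemma}\label{lem:nodes}
The subspace $H'\subseteq H$ on which $\xi(r)=0$ for all zero paths $r$ of length two is the direct sum of one copy of $\Hom_\kk(V,W)$ for each node, together with $\Ext^1_R(V,W)$ if $v=w$ is a band.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:path} there are two kinds of condition.

First, the component at a free triple $(i,a,j)$ must vanish if $a$ forms a zero path with an edge of $v$ entering $i$, or with an edge of $w$ leaving $j$. Suppose that $v$ has two edges at $i$. By (S1) they do not both leave $i$, and by (S2) one which enters $i$ forms a zero path with $a$. The dual statement holds at $j$. So the surviving free triples are exactly the arrow nodes.

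Second, an entry $B$ and an exit $D$ at the same vertex must have equal heights if $BD\in I$. Consider the equivalence relation on the ports of a line overlap $m$ generated by these pairs. It suffices to prove that there are at most two classes, and that there are two exactly when $m$ is a crossing, the classes then being the left ports and the right ports.

\case{$m$ has an edge.}
Ports occur only at the two ends, and each end has at most one entry $B$ and one exit $D$. The adjacent edge of $m$ composes nontrivially with $B$ or with $D$, so $BD\in I$ by (S2). Thus the ports at one end form one class. Moreover, by (S1) and (S2), $v$ and $w$ cannot both continue beyond an end with edges pointing the same way. So there are two classes if and only if (i) and (ii) hold, and (iii) is automatic.

\case{$m$ is a vertex $(i,j)$.}
The entries are the edges of $v$ entering $i$, and the exits are the edges of $w$ leaving $j$. If some edge of $v$ leaves $i$, there is at most one entry and at most one exit, and they are equivalent by (S2). The same holds if some edge of $w$ enters $j$. In these cases there is at most one class, and (i) fails.

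Otherwise (i) holds. If there are two entries, then each exit is equivalent to one of them by (S2), and dually. So there are at most two classes. If there are two, each contains at most one entry and one exit, and calling them left and right gives (ii) and (iii). Conversely, for a crossing, (iii) says that no left port is equivalent to a right port.
\end{proof}

The \emph{value} of $\xi\in H'$ at an arrow node is its component there. Its value at a crossing is the height of the right ports minus the height of the left ports.

\subsection{The remaining relations}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Let $\xi\in H'$ and let $r$ be a zero path or a side. By Lemmas~\ref{lem:path} and~\ref{lem:nodes}, the $(i,j)$-component of $\xi(r)$ vanishes unless $(i,r,j)$ is a bridge of a node. In that case the node is unique and the component is its value, up to sign. The signs for the two resolutions of a crossing are opposite. In particular, \eqref{eq:cocycle} places no condition on the summand $\Ext^1_R(V,W)$.

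Every bridge lies in a descent. Hence the first part of \eqref{eq:cocycle} says that the value vanishes at every node having a descent which is a zero path. Assume this holds. A descent properly containing a side is zero, so a side contributes only when it is a whole descent. The second part of \eqref{eq:cocycle} now says two things. The value vanishes at a node having a descent which is a side but lies on no rung. The values at the two ends of a rung determine each other by an isomorphism.

It follows that the values vanish on every component which is not a ladder. On a ladder of length zero the value is an arbitrary $h\in\Hom_\kk(V,W)$; this defines $\xi_h$. On a ladder of length $n\ge1$, trivialise $V$ and $W$ along $\tv$ and $\tw$. The solutions $\xi_h$ are then given by
\begin{equation}\label{eq:xi}
\xi_h(p_s)_{I_s,J_s}=-\epsilon_{s-1}^{-1}h,\qquad \xi_h(q_s)_{I_s,J_s}=\epsilon_s^{-1}h.
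\end{equation}
If the ladder is open, $h$ is arbitrary. If it is closed, it goes once around each band by Lemma~\ref{lem:closed}, and \eqref{eq:xi} is consistent if and only if $\epsilon_nhA_V=A_Wh$.
\end{proof}

\begin{example}
Let $\Lambda=\kk[a]/(a^e)$ and let $M$ and $N$ be indecomposable of dimensions $k$ and $l$. There is one arrow node, and one crossing with $s$ vertices for each $0<s<\min(k,l)$. Counting the arrow node as $s=0$, a node is a ladder if and only if $k+l-s\le e$. This gives the familiar dimension $\min(k,l,e-k,e-l)$.
\end{example}

\begin{example}
Let $\Lambda=\kk[a,b]/(a^2,b^2)$. Let $w$ be its band, which has one peak, and let $v$ be the string with $n\ge1$ peaks and $n+1$ sinks. The nodes are the $n+1$ crossings formed by a sink of $v$ and the peak of $w$. They form a single open ladder of length $n$, so $\Ext^1_\Lambda(M,N)\cong W$. By Theorem~\ref{thm:open}, a generator of $W$ has as middle term the direct sum of $\Lambda^{\min(n,d')}$ and a string module of dimension $2|n-d'|+1$.
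\end{example}

\section{Determining the middle terms}\label{sec:middle}

We repeatedly use the following observation. If $\omega_s\in E$ are vectors at the starts of diamonds $\{p_s,q_s\}$ and the $\omega_sq_s$ are linearly independent, then the induced map $\bigoplus U_s\to E$ is injective, since it is injective on the socle.

\subsection{Closed ladders}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
The statement for $v=w$ is immediate from the construction of the summand $\Ext^1_R(V,W)$. Consider a closed ladder and put $\epsilon=\epsilon_n$.

Suppose first that $W=V^\epsilon$ and $h$ is the identity. By \eqref{eq:xi} and the observation above, the middle term contains $P(V)=(U_1\oplus\dots\oplus U_n)^{\dim V}$. Since $|v|+|w|=\sum_s\dim U_s$, it equals $P(V)$. This holds for any finite-dimensional $R$-module $V$.

In general, $\xi_h$ is the pushout of this extension along $M(w,h)$. As $R$ is hereditary, the map $\Ext^1_R(\coker h,V^\epsilon)\to\Ext^1_R(\coker h,\im h)$ is onto. So $h$ factors as $V^\epsilon\subseteq Z\to Z/\ker h=W$, with $Z/V^\epsilon\cong\coker h$. Because $P(V)$ is injective, pushing out to $M(w,Z)$ gives the middle term $P(V)\oplus M(w,\coker h)$.

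It remains to divide $P(V)$ by $M(w,\ker h)$. The quotient is the middle term for the projection $V^\epsilon\to V^\epsilon/\ker h$. Its cochain vanishes on $M(v,\ker h)$, which is therefore a submodule. The factor module is the projective module $P(V/\ker h)$, and so it splits off.
\end{proof}

For the rest of the paper we fix the following setup.

\begin{setup}\label{setup}
Let $h=y\otimes\phi$ be cyclic and let $E=N\oplus M$ be the middle term of $\xi_h$. We write $[\,\cdot\,]$ for $1$ or $0$, according to whether the enclosed condition holds.

If $v$ is a band, let $\sum_{k=0}^dg_kT^k$ be the characteristic polynomial of $A_V$. Choose $x\in V$ so that the scalars $a_k=\phi(A_V^kx)$ satisfy
\[
a_0=1,\qquad a_1=\dots=a_{d-1}=0.\qquad\text{Then}\quad a_d=-g_0=(-1)^{d+1}\det A_V.
\]
The matrix $(a_{k+l+1})_{0\le k,l<d}$ is invertible, so $x$ generates $V$. If $v$ is a string, choose $x$ with $\phi(x)=1$.
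\end{setup}

\subsection{Ladders of length zero}

Here $E$ is annihilated by all zero paths and sides. So once $E$ has been identified with the module of a word, that word is a string or a cyclic string.

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Part (a) is the definition of $E_\xi$.

For a crossing, let $m$ occupy the positions $0,\dots,\ell$ of both $\tv$ and $\tw$. Give the right ports height $h$ and the left ports height $0$. Let $B$ and $D$ label the edges of $v_R$ and $w_R$ adjacent to $m$, when they exist. Then the arrows act on $E$ as on $N\oplus M$, except that for $x'\in V$
\begin{equation}\label{eq:action}
x'_{\ell+1}B=x'_\ell-\phi(x')y_\ell,\qquad x'_\ell D=\phi(x')y_{\ell+1}.
\end{equation}
In each of the words in the statement, two adjacent edges also occur together in $\tv$, in $\tw$ or in a resolution. So these are indeed words, without zero paths of length two.

\case{$v$ and $w$ are strings.}
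Along $v_Lmw_R$ take $x_t$ for $t\le\ell$ and $y_t$ for $t>\ell$. Along $w_Lmv_R$ take $-y_t$ for $t<0$, then $x_t-y_t$ for $0\le t\le\ell$, and $x_t$ for $t>\ell$. These vectors form a basis of $E$, and by \eqref{eq:action} the arrows act on it as in the two resolutions.

\smallskip
If $w$ is a band, write $\sum_{k=0}^{d'}f_kT^k=\det(1-TA_W)$. Then $f_0=1$, $f_{d'}=(-1)^{d'}\det A_W$, and $\sum_kf_ky_{t-k|w|}=0$ for all $t$.

\case{$v$ is a string and $w$ is a band.}
Put $z_t=0$ for $t<0$, $z_t=x_t$ for $0\le t\le\ell$, and $z_t=y_t$ for $t>\ell$. This is a solution along $\tw$. Hence
\[
\alpha_t=\sum_{k=0}^{d'}f_kz_{t-k|w|}\qquad(0\le t\le\ell+L)
\]
is a solution along $w^{d'}m$, with $\alpha_0=x_0$ and $\alpha_{\ell+L}=f_{d'}(x_\ell-y_\ell)$. Continue it by $x_t$ for $t<0$ and by $f_{d'}x_{t-L}$ for $t>\ell+L$. By \eqref{eq:action} this defines a map $M(v_Lw^{d'}mv_R)\to E$. The vectors $\alpha_0,\dots,\alpha_{\ell+L}$ are obtained from $z_0,\dots,z_{\ell+L}$ by a unitriangular matrix. The latter vectors, together with the $x_t$ outside $m$, form a basis of $E$. So the map is an isomorphism. The case in which only $v$ is a band follows by duality.

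\case{$v$ and $w$ are bands.}
For $t\ge0$ put
\[
\hx_t=\begin{cases}
x_t-\sum_{k\le0}a_k\,[\,t-k|v|\le\ell\,]\,y_{t-k|v|}&\text{if }t\le\ell+K,\\
a_dy_{t-K}&\text{if }t>\ell+K.
\end{cases}
\]
This is a solution along $v^dw^\infty$. Indeed, by \eqref{eq:action}, the translate of $m$ by $k$ periods requires the displayed correction if $k\le0$, requires none if $0<k<d$, and leads into $w$ if $k=d$.

For $0\le s\le\ell$ we have $\sum_{k=0}^dg_k\hx_{s+k|v|}=a_dy_s$. To see this, note that the terms in $M$ cancel and that the coefficient of $y_s$ is $-g_0$. For $l\ge1$ the coefficient of $y_{s+l|v|}$ is $-\sum_{k\le l}g_ka_{k-l}$. As $a_1=\dots=a_{d-1}=0$, this equals $-\sum_{k=0}^dg_ka_{k-l}=0$. We may therefore define
\[
z_s=\begin{cases}
0&\text{if }s<0,\\
\sum_{k=1}^dg_k\hx_{s+k|v|}=a_d(y_s+\hx_s)&\text{if }0\le s\le\ell,\\
\hx_{s+K}=a_dy_s&\text{if }s>\ell.
\end{cases}
\]
This is a solution along $\tw$. At the right end of $m$ this holds because $\hx_\ell=x_\ell-y_\ell$ is killed by $D$. At the left end it holds because each $\hx_{k|v|}$ with $1\le k\le d$ lies in the image of the left entry, and so is killed by the left exit.

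Now put
\[
\alpha_t=\hx_t+\sum_{k=1}^{d'}f_kz_{t-K-k|w|}\qquad(\ell\le t\le\ell+K+L).
\]
This is a solution along the corresponding segment of $v^dw^\infty$. Let $u=v^dw^{d'}$. Since $m$ is a prefix of both $vm$ and $wm$, it is a prefix of $u^\infty$. So the segment is one period of $\tilde u$.

By Lemma~\ref{lem:FW} we have $\ell<|v|+|w|$, and hence $\alpha_\ell=\hx_\ell$. With $\mu=a_df_{d'}$, the recurrence for the $y_t$ gives
\begin{equation}\label{eq:return}
\alpha_{s+K+L}=\mu\hx_s\qquad\text{for }0\le s\le\ell\text{ with }s>\ell-|w|.
\end{equation}
Taking $s=\ell$, we see that $\alpha$ defines a map $B(u,\mu)\to E$ between modules of the same dimension.

It remains to show that this map is onto. By the first expressions for $z_s$, the difference $\alpha_t-\hx_t$ is a combination of vectors $\hx_{t'}$ with $|v|\le t'<t$. Those with $|v|\le t'\le\ell$ lie in the image by \eqref{eq:return}, because $|v|>\ell-|w|$. By induction, the image contains $\hx_t$ for $\ell<t\le\ell+K+L$. Up to scalars, these are $K$ consecutive vectors $x_t$ and $L$ consecutive vectors $y_t$, and they span $E$.
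\end{proof}

\subsection{Short ladders}

We now use the notation of Section~\ref{sec:shape}.

\begin{proof}[Proof of Theorem~\ref{thm:open}(a)]
Let $u$ be the outer word. If $v$ is a string, read $K=0$ and $a_d=1$ below.

\step{1}{The projective summands.}
For $1\le s\le n$ there is a vector $\omega_s\in M$ at $I_s$ with $\omega_sq_s=y_{J_s}$ in $E$. For a string $v$ this is \eqref{eq:xi}. For a band, \eqref{eq:xi} gives
\[
x'_{I_s}q_s=\sum_k\epsilon^{-1}_{s+k\pi(v)}\,\phi(A_V^kx')\,y_{J_{s+k\pi(v)}},
\]
summed over the $k$ with $1\le s+k\pi(v)\le n$. Since $n<\rho$, these are at most $d$ consecutive integers. So the scalars $\phi(A_V^kx')$ can be prescribed freely. The vectors $\omega_s$ define a map $U_1\oplus\dots\oplus U_n\to E$.

\step{2}{A map $X\to E$.}
At an end node which is a crossing, give height zero to the class of ports containing the exit used by the rung. The other class consists of the entry used by the rung and, if it exists, the exit $D_0$ or $D_n$. By \eqref{eq:xi},
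\[
x_{P_0+K}D_0=a_dy_{P_0-1},\qquad x_{P_n}D_n=-\epsilon_n^{-1}y_{P_n+1}.
\]
Otherwise the arrows act on the $x_t$ with $t\in v^\circ$ as they do in $M$. Indeed, the only other components of the cochain with source in $v^\circ$ come from the translates of the ladder by $1,\dots,d-1$ periods, and $a_1=\dots=a_{d-1}=0$. Neither $v^\circ$ nor $w^\circ$ is left by an edge of its own word. So if $w$ is a string, the $x_t$ on $v^\circ$ and suitable multiples of the $y_t$ on $w^\circ$ define a map $\alpha\colon M(u)\to E$.

Suppose $w$ is a band. Define valleys $J_s$ of $\tw$ for all integers $s$ by periodicity; those in $w^\circ$ are the $J_s$ with $n-\sigma<s\le0$. Write $\sum_{k=0}^{d'}f_kT^k=\det(1-TA_W^{-1})$, so that $f_0=1$, $f_{d'}=(-1)^{d'}/\det A_W$ and $\sum_kf_ky_{t+k|w|}=0$.

For $0<k<d'$ put $s=\min(n,k\pi(w))$. Then $J=J_s-k|w|$ is a valley of $w^\circ$. The maximal directed path of $u$ which enters $J$ from the right is a direct string with the same last arrow as $q_s$. It is therefore a proper suffix of $q_s$. Define vectors $z^k_t$ on $u$ as follows:
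\begin{itemize}
\item along this path, multiply $\omega_s$ by the corresponding prefixes of $q_s$, arriving at $y_{J_s}$;
\item at the vertices $t$ of $w^\circ$ to the left of $J$, take $y_{t+k|w|}$;
\item elsewhere take $0$.
\end{itemize}
The vector at the top of the path is $\omega_s$ times a nontrivial prefix of $q_s$. It is thus killed by every arrow except the next arrow of $q_s$. Hence $z^k$ is a solution along $u$ with the edge $D_n$ removed. The same is true of
\[
\alpha_t=a_d\sum_{0<k<d'}f_kz_t^k+\begin{cases}x_t&\text{if }t\in v^\circ,\\ a_dy_t&\text{if }t\in w^\circ.\end{cases}
\]
At the leftmost vertex of $w^\circ$ its value is
\[
-a_df_{d'}y_{P_n+1}=\mu\,x_{P_n}D_n,\qquad\text{where }\mu=a_df_{d'}\epsilon_n.
\]
If $v$ is a band, we obtain a map $\alpha\colon B(u,\mu)\to E$, and $\mu$ is the scalar in the statement. If $v$ is a string, we multiply $\alpha$ by $\mu$ on the right part of $v^\circ$ and obtain a map $\alpha\colon M(u)\to E$.

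\step{3}{The map $X\oplus U_1\oplus\dots\oplus U_n\to E$ is an isomorphism.}
The socle of $X$ is spanned by the sinks of $u$. A sink $t\in v^\circ$ is sent to a multiple of $x_t$, and these vectors are independent modulo $N$. The socle of $U_s$ is sent to $\kk y_{J_s}$. If $w$ is a string, the sinks in $w^\circ$ are sent to multiples of further basis vectors of $N$. If $w$ is a band, the sink $J_s\in w^\circ$ is sent to $a_dy_{J_s}$ plus a combination of the $y_{J_{s'}}$ with $s<s'\le n$, and the $y_{J_s}$ with $n-\sigma<s\le n$ are independent. In both cases the map is injective on the socle, and so it is injective.

Finally, the vertices of $v^d$ outside $v^\circ$ and those of $w^{d'}$ outside $w^\circ$ are together in bijection with the basis of $U_1\oplus\dots\oplus U_n$. Hence the dimensions agree.
\end{proof}

\subsection{Long ladders}

The remaining cases reduce to computing the kernel of a graph map. In the next lemma, and in the proof that follows it, $L$ denotes $d'|c|$.

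\begin{lemma}\label{lem:kernel}
Let $c$ be a band and let $W'$ be an $R$-module of dimension $d'$ generated by $y$. Suppose that $\tv$ and $\tilde c$ have a maximal common subword in the positions $0,\dots,\ell$, with the adjacent edges of $\tv$ pointing away from it and those of $\tilde c$ pointing towards it. Assume that $L\le\ell$, and that $L<K$ if $v$ is a band. Let $u$ be obtained from $v^d$ by deleting the subword between $0$ and $L$.

Then the graph map $g\colon M\to M(c,W')$ given by $y\otimes\phi$ is onto. Its kernel is $M(u)$ if $v$ is a string, and $B\bigl(u,(-1)^{d+d'+1}\det A_V/\det A_{W'}\bigr)$ if $v$ is a band.
\end{lemma}

\begin{proof}
Put $\ell'=\ell-L$ and $\sum_kf_kT^k=\det(1-TA_{W'}^{-1})$, so that $\sum_kf_ky_{t+k|c|}=0$.

At either end of the common subword, the adjacent edge of $\tilde c$ followed by the adjacent edge of $\tv$ is a zero path, by (S2). If $\ell'>0$, then $u$ looks at the junction like $\tv$ at $0$. If $\ell'=0$ and two edges meet at the junction, then both leave it. They have different labels, as only one of them forms a zero path with the last edge of $c$. So $u$ is a word without zero paths of length two. It is a string or cyclic string as soon as its module embeds in $M$.

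If $v$ is a string, then $g(x_t)=[\,0\le t\le\ell\,]\,y_t$, so $g$ is onto. Its kernel has the basis consisting of $x_t$ for $t<0$, of $\sum_kf_kx_{t+k|c|}$ for $0\le t\le\ell'$, and of $f_{d'}x_t$ for $t>\ell$. By the zero paths just noted, the arrows act on this basis as in $M(u)$.

Now let $v$ be a band. By Lemma~\ref{lem:FW},
\begin{equation}\label{eq:short}
\ell'\le\ell-|c|<|v|.
\end{equation}

\step{1}{$g$ is onto.}
Choose $x'\in V$ with $\phi(x')=1$ and $\phi(A_V^kx')=0$ for $-d<k<0$. Let $\ell-L<t\le\ell$. Since $L<K$, the vector $g(x'_t)$ is $y_t$ plus a combination of the $y_{t-k|v|}$ with $k>0$ and $t-k|v|\ge0$.

Read $\tilde c$ to the right from $t$ and from $t-k|v|$. The two words agree for $\ell-t$ edges. The next edge points left in the first word. In the second word it is the edge of $\tv$ following $\ell$, which points right. Order the vertices of $c$ lexicographically by the directions of the edges to their right, with left before right. Then $t-k|v|$ is strictly larger than $t$. Each vertex of $c$ occurs $d'$ times among the positions $\ell-L<t\le\ell$. So descending induction shows that the image of $g$ contains the space at every vertex of $c$.

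\step{2}{A map $\alpha\colon B(u,\mu)\to\ker g$, where $\mu=a_df_{d'}$.}
Regard $u$ as the subword of $\tv$ from $L$ to $K$. Let $m'$ be the subword from $0$ to $\ell'$. It also occurs from $k|c|$ to $k|c|+\ell'$ for $0<k\le d'$, and from $K$ to $K+\ell'$. Thus $um'$ is the subword of $\tv$ from $L$ to $K+\ell'$, and it begins with $m'$. It follows that $m'$ and $um'$ are prefixes of $u^\infty$.

In $\tilde u$, the edges adjacent to either prefix are copies of the edges of $\tv$ adjacent to $[0,\ell]$, so they point away. In $\tv$, the edges adjacent to $[L,K+\ell']$, and to $[k|c|,k|c|+\ell']$ for $0<k<d'$, are copies of the edges of $\tilde c$ adjacent to $[0,\ell]$, so they point inwards. Each of these intervals therefore gives a graph map $B(u,\mu)\to M$.

Let $e_t$ be the standard vectors of $B(u,\mu)$, with $e_0$ at the junction, and put $t_l=t+l|u|$. We combine the graph maps into
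\[
\alpha(e_t)=\sum_l\mu^{-l}\Bigl(f_{d'}\,[\,0\le t_l\le|u|+\ell'\,]\,x_{t_l+L}+\sum_{0<k<d'}f_k\,[\,0\le t_l\le\ell'\,]\,x_{t_l+k|c|}\Bigr).
\]
Only vectors $x_s$ with $|c|\le s\le K+\ell'$ occur. For these, \eqref{eq:short} and Setup~\ref{setup} give
\[
g(x_s)=[\,s\le\ell\,]\,y_s+a_d\,[\,s\ge K\,]\,y_{s-K}.
\]
As $a_df_{d'}\mu^{-1}=1=f_0$, we obtain
\[
g\alpha(e_t)=\sum_l\mu^{-l}\,[\,0\le t_l\le\ell'\,]\sum_{k=0}^{d'}f_ky_{t_l+k|c|}=0.
\]

\step{3}{$\alpha$ is injective.}
Let $0\le t<|u|$ and expand $\alpha(e_t)$ in the basis $x_0,\dots,x_{K-1}$. If $t>\ell'$, then $\alpha(e_t)=f_{d'}x_{t+L}$.

Suppose $t\le\ell'$. The terms lying outside the basis are those in $x_{t_l+K}$ with $l\ge0$ and $t_l\le\ell'$. We have $x_{t_l+K}=-\sum_{k<d}g_kx_{t_l+k|v|}$, and by \eqref{eq:short} this is its expansion in the basis. So $x_t$ occurs in $\alpha(e_t)$ with the nonzero coefficient $-\mu^{-1}f_{d'}g_0$, and all other indices that occur are larger than $t$.

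The lowest indices for different $t$ are thus distinct, and $\alpha$ is injective. By Step~1, $\dim\ker g=K-L=|u|$. Hence $\alpha$ is an isomorphism onto $\ker g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}(b) and (c)]
Suppose $\sigma\le\min(n,\rho)$. Then $w$ is a band and all the nodes are crossings. Since $n\ge\pi(w)$, each valley of $w$ is the end of a rung, and the two maximal directed paths of $w$ into that valley are proper suffixes of its sides. The complementary prefixes of these sides form a band $c$, with peaks $I_s$ and valleys $P_s$. There is a closed ladder between $c$ and $w$.

Put $W'=W^{1/\epsilon}$, where $\epsilon=\epsilon_{\pi(w)}$. By Theorem~\ref{thm:closed}, the identity map gives an extension
\[
\zeta\colon\quad0\to N\to U_1\oplus\dots\oplus U_\sigma\to M(c,W')\to0.
\]

The words $\tv$ and $\tilde c$ agree from $P_0$ to $P_n$. Let $[0,\ell]$ be the maximal common subword containing this part. We check the hypotheses of Lemma~\ref{lem:kernel}, treating the left end; the right end is symmetric.

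If the overlap of $\nu_0$ has an edge, then $\tv$ continues from $P_0$ by an edge pointing away, while $P_0$ is a valley of $\tilde c$. If $v$ ends at $P_0$, there is nothing more to check. Otherwise $\nu_0$ has a second descent, which is a direct string. It is therefore a proper suffix of the side through $P_0$ that lies to the left of the ladder. So the directed path of $\tv$ entering $P_0$ from the left is a proper suffix of the corresponding path of $\tilde c$, and the common subword stops at its top. In every case the adjacent edges point as required. Moreover, $[0,\ell]$ contains no peak of $\tilde c$ other than $I_1,\dots,I_n$.

The distance from $P_0$ to $P_\sigma$ in $\tv$ is $L=d'|c|$, so $L\le\ell$. If $v$ is a band, the valleys $P_0'$ and $P'_\sigma$ of $\tv$ enclose this interval and have $\sigma\le\rho$ peaks between them. Hence $L\le K$. Equality would give $v^d=c^{d'}$ and make the common subword infinite, so $L<K$. Thus Lemma~\ref{lem:kernel} applies and gives a surjection $g\colon M\to M(c,W')$.

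We claim that $\xi_h$ is the pullback $\zeta g$. Represent $\zeta$ by a cochain supported on the ports at the valleys of $c$. The cochain $\zeta g$ is obtained from those components whose source lies in $[0,\ell]$. By the statement about peaks above, these components come from the valleys $P_0,\dots,P_n$. As triples for $v$ and $w$, they are therefore edges or ports of the overlaps of $\nu_0,\dots,\nu_n$. So $\zeta g$ lies in the summand of our ladder. Since $(\zeta g)(q_s)=\zeta(q_s)g$, it satisfies \eqref{eq:xi}, and the claim follows.

As $g$ is onto, the pullback gives an exact sequence
\[
0\to\ker g\to E\to U_1\oplus\dots\oplus U_\sigma\to0,
\]
and this splits. Deleting any $L$ consecutive edges within $[0,\ell]$ gives the same word, so $u$ is as stated. The scalar is also as stated, because $\det A_{W'}=\epsilon_\sigma^{-1}\det A_W$. This proves (b).

For (c), apply (b) to the dual extension over $\Lambda^{\mathrm{op}}$. Duality exchanges $v$ with $w$, $\rho$ with $\sigma$, and $P_s$ with $P_s'$. It preserves the scalars $\epsilon_s$ and inverts the determinants of the monodromies. So the formula for the scalar is unchanged, provided $u$ is read backwards along $w$.
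\end{proof}

\end{document}
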